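\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HO}{\mathcal{H_{OBC}}}
\newcommand{\HP}{\mathcal{H_{PBC}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Level-by-Level Generalized-Brillouin-Zone Theory for Finite-Range Chains with On-site Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bulk-bulk correspondence of non-Hermitian chains with arbitrary finite-range hopping and bounded independent on-site disorder, Bernoulli disorder included. We prove that, at every complex energy, disorder broadens the coefficient $\beta$ of the generalized-Brillouin-zone (GBZ) theory into an interval of positive width. Where $\beta$ lies inside this interval, the transformed ring reproduces all but $O(\ln N)$ eigenvalues of the open $N$-site chain to any prescribed polynomial accuracy, and the transformed eigenvectors are exponentially localized. As an application, we determine the window of coefficients that serve the whole spectrum. It is empty at weak disorder if the clean GBZ is not a circle. For strong disorder with a bounded density, we obtain its endpoints with sharp constants.
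\end{abstract}

\maketitle

\section{Introduction}

Non-Hermitian lattices can be extremely sensitive to their boundaries. Under open boundary conditions (OBC) the eigenstates may pile up at an edge, which is the non-Hermitian skin effect. The spectrum then differs from the one under periodic boundary conditions (PBC). For clean chains, the generalized-Brillouin-zone (GBZ) theory restores the bulk-bulk correspondence (BBC) between the two spectra by a similarity transformation with a coefficient $\beta$ \cite{YW,YM}. If the hopping goes beyond nearest neighbors, $\beta$ generally depends on the energy.

Disorder changes this picture. Building on Ref.~\cite{Zhang}, Liu, Lu, Zhang and Jiang \cite{Liu} found that on-site disorder spreads $\beta$ over an interval. They derived this approximately for the almost unidirectional Hatano-Nelson chain \cite{HN}. They also observed numerically that a single $\beta$ serves the whole spectrum of a disordered chain with next-nearest-neighbor hopping. Later, Sun and Hu \cite{SH} expressed the OBC and PBC densities of states of finite-range chains through Lyapunov exponents (see also Ref.~\cite{Mol}), and identified the two central exponents as the ones that distinguish skin modes from localized modes. However, densities of states do not resolve individual levels, and the splitting of the central exponents is there taken to be generic.

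The closest rigorous results concern nearest-neighbor hopping. Goldsheid and Khoruzhenko \cite{GK} found the limiting spectrum of the ring. Goldsheid and Sodin \cite{GS} proved, for real potentials, that its eigenvalues are exponentially insensitive to an imaginary gauge field smaller than the Lyapunov exponent. In that setting a Hermitian reference matrix is available. For longer hopping there is generally none. To our knowledge, it has remained open whether the interval is always present, how accurately single levels obey the BBC, and when a unified $\beta$ exists.

In this paper, we address these questions for all finite-range hoppings. We prove that the interval has positive width at every complex energy and for every nontrivial bounded disorder. Inside it, we establish the BBC for individual eigenvalues and the localization of the transformed eigenvectors. We then characterize the unified coefficients. In particular, the next-nearest-neighbor model of Ref.~\cite{Liu} has none at weak disorder and a window of them at strong disorder.

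The proofs are given in the Appendices. They adapt the Zariski-closure method \cite{GM,G95}, the avalanche principle \cite{GSch}, the single-scale treatment of double resonances in Hermitian chains \cite{JZ,MS}, and the fractional-moment method \cite{AM,Sch}.

\section{Model and method}

We consider the Hamiltonian
\begin{equation}
\mathcal H=\sum_x\varepsilon_xc_x^\dagger c_x+\sum_x\sum_{k=-p}^{q}t_k\,c_x^\dagger c_{x+k}.
\label{model}
\end{equation}
The hoppings are complex, with $p,q\ge1$, $t_0=0$ and $t_{-p}t_q\neq0$. We assume $\gcd\{k:t_k\ne0\}=1$, since otherwise the open chain decouples. The $\varepsilon_x$ are independent, identically distributed, bounded and not almost surely constant. They may be complex or take only two values. The open chain on the sites $1,\dots,N$ is denoted by $\HO$. For $\beta>0$, $\HP(\beta)$ is the ring with $t_k\to t_k\beta^k$. On the open chain this substitution is the similarity transformation by $S=\mathrm{diag}(\beta,\dots,\beta^N)$.

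Set $n=p+q$ and $\Psi_x=(\psi_{x-p},\dots,\psi_{x+q-1})^T$. The equation $\mathcal H\psi=E\psi$ reads $\Psi_{x+1}=T(\varepsilon_x,E)\Psi_x$, where $T$ is an $n\times n$ companion matrix. For a segment $J$ of consecutive sites, $M_J$ is the ordered product of these matrices and $\mathcal H_J$ is the open chain on $J$. We denote the Lyapunov exponents by $\lambda_1(E)\ge\dots\ge\lambda_n(E)$ and define
\begin{equation}
\Sigma_k=\lambda_1+\dots+\lambda_k=\lim_{|J|\to\infty}\frac{\av\ln\|\wedge^kM_J\|}{|J|},\qquad \phi(E)=\ln|t_q|+\Sigma_q(E).
\end{equation}
Here $\wedge^k$ is the exterior power and $\av$ the disorder average. Below, $y_+=\max(y,0)$, and $c,C$ are positive constants that do not depend on any length.

\begin{theorem}\label{T1}
For every $E\in\CC$ one has $\lambda_1(E)>\dots>\lambda_n(E)$, and each $\lambda_j$ is continuous. For fixed $E$ and $\beta$ with $\ln\beta\notin\{\lambda_j(E)\}$, almost surely
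\begin{align}
\lim_{N\to\infty}\tfrac1N\ln|\det(E-\HO)|&=\phi(E),\label{obc}\\
\lim_{N\to\infty}\tfrac1N\ln|\det[E-\HP(\beta)]|&=\phi(E)+\sum_{j\le q}(\ln\beta-\lambda_j)_++\sum_{j>q}(\lambda_j-\ln\beta)_+.\label{pbc}
\end{align}
The eigenvalue distribution of $\HO$ converges almost surely to $\nu=\nabla^2\phi/2\pi$.
\end{theorem}

Equations (\ref{obc}) and (\ref{pbc}) are the Thouless relations of Ref.~\cite{SH}, written for general $\beta$. We prove them because we need them in this pointwise form. The new statement is the strict splitting, with no exceptional energy. As a function of $\ln\beta$, the right side of Eq.~(\ref{pbc}) has exactly one plateau, whose interior is
\begin{equation}
\mathcal I(E)=\big(e^{\lambda_{q+1}(E)},\,e^{\lambda_q(E)}\big)\ne\emptyset .
\end{equation}
This is the exact form of the interval proposed in Ref.~\cite{Liu}. For the Hatano-Nelson chain, $\lambda_1+\lambda_2=\ln|t_{-1}/t_1|$. The geometric center of $\mathcal I(E)$ is then the conventional value $\sqrt{|t_{-1}/t_1|}$.

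\section{Level-by-level BBC inside the interval}

In the previous section, the two determinants were compared only at the scale $e^{o(N)}$. We now compare their zeros. Let $\Omega_\beta=\{E:\beta\in\mathcal I(E)\}$, which is an open set. Eigenvalues are counted with algebraic multiplicity.

\begin{theorem}\label{T2}
Let $K\subset\Omega_\beta$ be compact.

(a) There are $c,C>0$ such that, for every integer $\ell$ with $C\ln N\le\ell\le N/3$, the following holds with probability at least $1-e^{-c\ell}$. Eigenvalues of $\HO$ and of $\HP(\beta)$ can be paired one to one so that paired eigenvalues differ by at most $e^{-c\ell}$, and at most $2\ell$ eigenvalues of each matrix in $K$ are left unpaired.

(b) Suppose also $K\subset\Omega_{\beta'}$. For large $N$, with probability at least $1-e^{-cN}$, the eigenvalues of $\HP(\beta)$ and $\HP(\beta')$ can be paired within $e^{-cN}$, with none in $K$ left unpaired.
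\end{theorem}

Taking $\ell$ to be a large multiple of $\ln N$ gives accuracy $N^{-\alpha}$, for any $\alpha$, with $O(\ln N)$ exceptions. Taking $\ell$ to be a small multiple of $N$ gives exponential accuracy outside an arbitrarily small fraction of the levels. Part (b) extends the exponential closeness of Ref.~\cite{GS} to any hopping range and to complex spectra.

The mechanism is a factorization. Let $D_{\rm L}$ and $D_{\rm R}$ be the characteristic polynomials of the first and the last $\ell$ sites. Let $D_{\rm RL}$ be that of the $2\ell$-site open chain obtained by joining these pieces across the cut. Outside $3N$ discs of radius $e^{-c\ell}$, we show that
\begin{equation}
\frac{\det[E-\HP(\beta)]}{\det(E-\HO)}=\frac{D_{\rm RL}(E)}{D_{\rm L}(E)D_{\rm R}(E)}\,\big[1+O(Ne^{-c\ell})\big].
\label{fact}
\end{equation}
Closing the ring thus exchanges the levels of the two end pieces for those of the joined piece. The leading term does not contain $\beta$, which explains why the plateau is flat.

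The eigenvectors are governed by the two endpoints of $\mathcal I(E)$.

\begin{theorem}\label{T3}
For any $\alpha,\delta>0$ there is $C$ such that, for large $N$, the following holds with probability at least $1-N^{-\alpha}$. Every right eigenvector $\psi$ of $\HO$, with eigenvalue $E$, has a center $x_0$ such that
\begin{equation}
|\psi_x|\le N^C|\psi_{x_0}|\times
\begin{cases}
e^{[\lambda_{q+1}(E)+\delta](x-x_0)},&x\ge x_0,\\
e^{[\lambda_q(E)-\delta](x-x_0)},&x\le x_0.
\end{cases}
\label{vec}
\end{equation}
\end{theorem}

For $\beta\in\mathcal I(E)$ and small $\delta$, the vector $S^{-1}\psi$ therefore decays exponentially on both sides of $x_0$. It solves the eigenvalue equation of $\HP(\beta)$ up to a relative error $N^Ce^{-cd}$, where $d$ is the distance from $x_0$ to the nearer end. If $1\in\mathcal I(E)$, then $\psi$ itself decays on both sides. Otherwise, its growth from $x_0$ toward the edge is bounded by the endpoint of $\mathcal I(E)$ closest to $1$. This is the coefficient proposed in Ref.~\cite{Liu} to measure the skin effect. We prove only the upper bound (\ref{vec}), and not a matching lower bound.

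\section{Existence of a unified transformation coefficient}

A unified $\beta$ should belong to $\mathcal I(E)$ for all $E$. We therefore define
\begin{equation}
\beta_-=\sup_{E\in\CC}e^{\lambda_{q+1}(E)},\qquad \beta_+=\inf_{E\in\CC}e^{\lambda_q(E)}.
\end{equation}

\begin{theorem}\label{T4}
Both extrema are attained on the support of $\nu$. If $\beta_-<\beta<\beta_+$, then $\Omega_\beta=\CC$, and Theorem~\ref{T2} applies to the entire spectrum. If $\beta<\beta_-$ or $\beta>\beta_+$, then almost surely the eigenvalue distribution of $\HP(\beta)$ does not converge to $\nu$, even along a subsequence.
\end{theorem}

Apart from the two values $\beta=\beta_\pm$, this decides the global BBC for every $\beta$. In particular, no $\beta$ works if $\beta_->\beta_+$.

We next write $\varepsilon_x=W\xi_x$ and vary $W$. Let $h(z)=\sum_kt_kz^k$, and let $|z_1(E)|\ge\dots\ge|z_n(E)|$ be the roots of $h(z)=E$. The clean GBZ consists of the roots $z_q,z_{q+1}$ at the energies where $|z_q|=|z_{q+1}|$.

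\begin{theorem}\label{T5}
(a) Suppose that no $r>0$ satisfies $|z_{q+1}(E)|\le r\le|z_q(E)|$ for all $E$. This is the case whenever the clean GBZ contains points of different moduli. Then $\beta_->\beta_+$ for all small $W>0$.

(b) Suppose that $\xi$ has a bounded density on $\mathbb R$ or on $\CC$, and let $\rho=\min_{z\in\CC}\exp\av\ln|\xi-z|$. As $W\to\infty$,
\begin{equation}
\beta_+=[1+o(1)]\Big(\frac{\rho W}{|t_q|}\Big)^{1/q},\qquad
\beta_-=[1+o(1)]\Big(\frac{|t_{-p}|}{\rho W}\Big)^{1/p}.
\label{strong}
\end{equation}
\end{theorem}

As an example, take the model of Ref.~\cite{Liu}, with $t_{\pm1}=t\pm\gamma$, $t_{\pm2}=t>0$ and $\varepsilon_x$ uniform in $[-W/2,W/2]$. Appendix~\ref{AE} verifies the hypothesis of part (a) for every real $\gamma\neq0$. A unified coefficient thus requires a finite amount of disorder, although each $\mathcal I(E)$ opens at arbitrarily small $W$. Since $\rho=1/(2e)$, the window at strong disorder is given by $\beta_\pm\simeq(W/2et)^{\pm1/2}$, independently of $\gamma$. We do not determine the intermediate $W$ at which it first opens.

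\section{Summary}

In summary, any nontrivial bounded on-site disorder broadens the GBZ coefficient of a finite-range chain into the open interval $\mathcal I(E)$. Inside it, the BBC holds for individual levels with $O(\ln N)$ exceptions, and the transformed eigenvectors are localized. The unified coefficients form the window between $\beta_-$ and $\beta_+$. This window is empty for weakly disordered chains with a noncircular GBZ, and follows Eq.~(\ref{strong}) at strong disorder. Lower bounds on the eigenvectors and the magnetic model of Ref.~\cite{Liu} are not treated here.

\appendix

\section{The splitting of the Lyapunov exponents}\label{AA}

We use two published results.

(F1) An irreducible complex Lie algebra of traceless $n\times n$ matrices that contains a matrix of rank one is $\mathfrak{sl}_n$, or $\mathfrak{sp}(\omega)$ for a symplectic form $\omega$ \cite{GQS}.

(F2) Let $g_1,g_2,\dots$ be independent invertible complex matrices with a common compactly supported law, whose support generates a semigroup $\Gamma$. Suppose $\Gamma$ is strongly irreducible, that is, it preserves no finite union of proper nonzero subspaces. Then $s^{-1}\av\ln\|g_s\cdots g_1v\|$ converges to the top exponent, uniformly in unit vectors $v$. If the closure $\overline{\CC\Gamma}$ also contains an operator of rank one, the top exponent is simple. See Refs.~\cite{FK,GR} and Chapters 4 and 10 of Ref.~\cite{BQ}.

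\emph{Step 1: transvections.} Fix $E$ and two values $\varepsilon'\ne\varepsilon''$ in the support of the disorder. Let $e_1,\dots,e_n$ be the standard basis and $A=T(\varepsilon',E)$. We have
\[
Ae_1=-\frac{t_{-p}}{t_q}e_n,\qquad T(\varepsilon'',E)-A=-\frac{\varepsilon''-\varepsilon'}{t_q}e_ne_{p+1}^T.
\]
Hence
\begin{equation}
T(\varepsilon'',E)=A(1+X),\qquad X=\frac{\varepsilon''-\varepsilon'}{t_{-p}}\,e_1e_{p+1}^T,\qquad X^2=0.
\end{equation}
Pairs of companion matrices of this kind generate the hypergeometric groups of Ref.~\cite{BH}.

Let $\Gamma$ be the semigroup generated by the transfer matrices at energy $E$. Let $\mathsf G$ be its Zariski closure in $GL_n(\CC)$, regarded as a real algebraic group. Then $\mathsf G$ is a group. It contains $1+mX$ for all integers $m$, hence $1+sX$ for all real $s$. It also contains the conjugates $1+sX_j$, where
\[
X_j=A^{-j}XA^j\propto u_jv_j^T,\qquad u_j=A^{-j}e_1,\qquad v_j^T=e_{p+1}^TA^j .
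\]
Any $n$ consecutive $u_j$ form a basis, and so do any $n$ consecutive $v_j$.

We have $v_i^Tu_j=f_{i-j}$, where $f$ solves the eigenvalue equation with constant potential $\varepsilon'$ and initial data $\Psi_0=e_1$. Thus $f_{-p}=1$, $f_m=0$ for $-p<m<q$, and $f_q\neq0$. For large $|z|$ the recurrence gives
\[
\sum_{m\ge q}f_mz^{-m}=\frac{-t_{-p}}{h(z)+\varepsilon'-E}.
\]
Since $h$ is not a function of $z^d$ for any $d>1$, the positive $m$ with $f_m\ne0$ have greatest common divisor $1$. Together with $-p$, they generate $\mathbb Z$ as a semigroup.

\emph{Step 2: the Lie algebra.} Let $\mathfrak g$ be the complex Lie algebra generated by the $X_j$. A nonzero invariant subspace contains some $u_j$, because the $v_j$ span. It then contains $u_i$ whenever $f_{i-j}\neq0$, and so it contains all $u_i$. Thus $\mathfrak g$ is irreducible, and (F1) applies.

Suppose $\mathfrak g=\mathfrak{sp}(\omega)$. As $A$ normalizes $\mathfrak g$, it multiplies $\omega$ by a constant $\kappa$. Every $T(\varepsilon,E')$ has the form $A(1+sX)$ with complex $s$, and does the same. Hence $\mathfrak g$ is the same algebra at all energies.

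In this case $v_0^T\propto\omega(u_0,\cdot)$, so $f_m\propto\omega(u_0,A^mu_0)$ and $f_{-m}=-\kappa^{-m}f_m$. It follows that $p=q$, and that $u_{-1},\dots,u_{-q}$ span a Lagrangian subspace. This subspace is $\mathrm{span}(e_{p+1},\dots,e_n)$.

For $1\le k<n$ we define a space $U_k$. If $\mathfrak g=\mathfrak{sl}_n$, set $U_k=\wedge^k\CC^n$. In the symplectic case, $U_k$ is spanned by the wedges of the isotropic $k$-planes for $k\le q$, and of the coisotropic ones for $k>q$. In both cases $U_k$ is independent of $E$, invariant under the transfer matrices, and irreducible under $\mathfrak g$. Moreover, $U_q$ contains
\[
w=e_{p+1}\wedge\dots\wedge e_n .
\]
A finite union of subspaces invariant under $\Gamma$ is invariant under $\mathsf G$. Each of its components is then invariant under the connected groups $1+\mathbb RX_j$, hence under $\mathfrak g$. So $\Gamma$ is strongly irreducible on $U_k$.

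In a Hermitian norm adapted to $\omega$, the symplectic singular value decomposition shows that the two largest singular values of $\wedge^kg$, $g\in\mathsf G$, are attained on $U_k$. In both cases the two top exponents on $U_k$ are therefore $\Sigma_k$ and $\Sigma_k-\lambda_k+\lambda_{k+1}$.

\emph{Step 3: rank-one limits.} Let $k\le\max(p,q)$. Order $X_1,\dots,X_k$ by decreasing index if $k\le q$, and by increasing index otherwise. Since $f_m=0$ for $-p<m<q$, the ordered product is
\[
\prod_{j}(1+sX_j)=1+s\sum_jX_j\in\mathsf G .
\]
The sum has rank $k$, so the singular values obey $\sigma_k/\sigma_{k+1}\to\infty$ as $s\to\infty$. The inverse matrices give the same with $k$ replaced by $n-k$. Hence, for every $1\le k<n$, the closure of $\CC\mathsf G$ acting on $U_k$ contains an operator $\theta$ of rank one.

We pass from $\mathsf G$ to $\Gamma$ by the argument of Ref.~\cite{GM}. Let $\pi$ be a nonzero element of minimal rank in $\overline{\CC\Gamma}$ on $U_k$, and let $Y$ be its image. The closure of $\{\pi s|_Y:s\in\overline{\CC\Gamma}\}$ is a cone closed under products. By minimality, its nonzero elements are invertible. Those with $|\det|=1$ therefore form a compact group, which preserves a Hermitian product on $Y$.

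Thus $\pi g|_Y$ is a multiple of a unitary for all $g\in\Gamma$. This is a real polynomial condition, so it also holds on $\overline{\CC\mathsf G}$. By irreducibility, $\pi g\theta g'|_Y\ne0$ for some $g,g'\in\Gamma$. This operator has rank one and is a multiple of a unitary, so $\dim Y=1$. Now (F2) gives $\lambda_k>\lambda_{k+1}$.

\emph{Step 4: continuity.} Define the continuous functions
\[
a_s(E)=\tfrac1s\av\ln\|\wedge^kM_{[1,s]}\|,\qquad
b_s(E)=\tfrac1s\min_{v\in U_k,\,\|v\|=1}\av\ln\|\wedge^kM_{[1,s]}v\|.
\]
Subadditivity of $sa_s$ and superadditivity of $sb_s$ give $b_s\le\Sigma_k\le a_s$. Both bounds converge to $\Sigma_k$ at each $E$, the lower one by (F2). So $\Sigma_k$ is continuous. It is also subharmonic, being the decreasing limit of $a_{2^j}$. Finally, $\Sigma_0=0$ and $\Sigma_n=\ln|t_{-p}/t_q|$ are constant.

\section{The determinants and their large deviations}\label{AB}

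Put $\tau=(-1)^{q-1}t_q$, $g_J=\tau^{|J|}\wedge^qM_J$ and $M=M_{[1,N]}$, with $N>n$. We use the following form of the known transfer-matrix identities \cite{Mol}:
\begin{align}
D_J(E)&\equiv\det(E-\mathcal H_J)=w^\dagger g_Jw,\label{dopen}\\
\det[E-\HP(\beta)]&=\tau^N\sum_{k=0}^n(-1)^{q-k}\beta^{(q-k)N}\tr\wedge^kM.\label{dring}
\end{align}
To check them, note that all four expressions have degree at most one in each variable $E-\varepsilon_x$. They are therefore determined by their zero sets up to constant factors. The OBC require $\Psi_1\in\mathrm{span}(e_{p+1},\dots,e_n)$ and the vanishing of the last $q$ entries of $\Psi_{N+1}$. The PBC require $\det(1-\beta^{-N}M)=0$. So the zero sets agree. The factor in Eq.~(\ref{dopen}) follows from $\tau\,\partial_E(\wedge^qT)w=w$. The factor in Eq.~(\ref{dring}) follows by taking $\varepsilon_x=0$ and $E\to\infty$.

\emph{Three estimates.} Fix a compact set $K\subset\CC$ and $\delta>0$, and let $|J|=L$. Each of the following fails with probability at most $Ce^{-cL}$:
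\begin{align}
\|\wedge^kM_J(E)\|&\le e^{L[\Sigma_k(E)+\delta]}&&\text{for all $k$ and all $E\in K$ at once},\label{up}\\
\|\wedge^kM_J(E)v\|&\ge e^{L[\Sigma_k(E)-\delta]}&&\text{for a given $E\in K$ and unit $v\in U_k$},\label{low}\\
|D_J(E)|&\ge e^{L[\phi(E)-\delta]}&&\text{for a given $E\in K$}.\label{ld}
\end{align}
The constants depend only on $K$, $\delta$ and the model.

For the proof, fix $E_0$ and choose $s$ so that $a_s(E_0)$ and $b_s(E_0)$ are within $\delta/4$ of $\Sigma_k(E_0)$. On a small disc about $E_0$, the quantities $\Sigma_k$, $b_s$ and $s^{-1}\ln\|\wedge^kM_{[1,s]}\|$ vary by less than $\delta/4$, uniformly in the potential. Cut $J$ into blocks of $s$ sites. Submultiplicativity and Hoeffding's inequality at $E_0$ give (\ref{up}) on the whole disc. The block increments of $\ln\|\wedge^kM_Jv\|$ are bounded and have conditional mean at least $sb_s$, so Azuma's inequality gives (\ref{low}). Finitely many discs cover $K$. The same argument gives (\ref{low}) for the adjoint of the restriction to $U_k$.

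For (\ref{ld}), let $g$ be the restriction of $g_J$ to $U_q$, with singular values $\sigma_1\ge\sigma_2\ge\dots$. A rank-one operator $g_0$ obeys $\|g_0\||w^\dagger g_0w|=\|g_0w\|\|g_0^\dagger w\|$. Truncating $g$ to rank one changes it by $\sigma_2$, so
\[
\sigma_1|w^\dagger gw|\ge\|gw\|\,\|g^\dagger w\|-3\sigma_1\sigma_2 .
\]
We also have
\begin{equation}
\sigma_1(\wedge^kM_J)\,\sigma_2(\wedge^kM_J)=\|\wedge^{k-1}M_J\|\,\|\wedge^{k+1}M_J\|.
\label{s12}
\end{equation}
Since $\min_K(\lambda_q-\lambda_{q+1})>0$, the term $3\sigma_1\sigma_2$ is exponentially negligible. So (\ref{up}) and (\ref{low}), with a smaller $\delta$, give (\ref{ld}).

\emph{End of the proof of Theorem~\ref{T1}.} Equation (\ref{obc}) follows from (\ref{up}), (\ref{ld}) and the Borel-Cantelli lemma. By Fubini's theorem it holds almost surely for almost every $E$. Logarithmic potentials of probability measures in a fixed disc are bounded in $L^2_{\rm loc}$, so the convergence also holds in $L^1_{\rm loc}$. Hence the eigenvalue distribution converges to $\nu$. By continuity of $\phi$, we have $\phi(E)=\int\ln|E-z|\,d\nu(z)$ everywhere.

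For Eq.~(\ref{pbc}), let $k$ be the number of exponents above $\ln\beta$. By (\ref{up}) and Eq.~(\ref{dring}), it suffices to prove $|\tr\wedge^kM|\ge e^{N[\Sigma_k-o(1)]}$. This is trivial for $k=0,n$.

Otherwise write $\wedge^kM=g''g'$, with one factor for each half of the chain. The products $g''g'$ and $g'g''$ have the same law. By (\ref{up}) and (\ref{low}), both have norm $e^{N[\Sigma_k+o(1)]}$, and so does $\|g'\|\|g''\|$. By Eq.~(\ref{s12}), $g'$ and $g''$ have rank one up to a relative error $e^{-cN}$. Rank-one operators satisfy
\[
|\tr g''g'|\,\|g'\|\|g''\|=\|g''g'\|\,\|g'g''\|.
\]
Applying this to the truncations gives the claim. \qed

From now on, a \emph{segment} consists of at most $4\ell$ consecutive sites of the ring, treated as an open chain. We call a segment with $|J|\ge\ell$ \emph{resonant} at $E$ if $|D_J(E)|<e^{|J|\phi(E)-\delta\ell}$.

\begin{lemma}\label{L}
Fix a compact set $K$ and $\delta>0$. There are $c,c_1,C>0$ such that, for $C\ln N\le\ell\le N/3$, the following hold with probability at least $1-e^{-c\ell}$, for all $E\in K$ and all segments.

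(i) $\|\wedge^kM_J(E)\|\le e^{|J|\Sigma_k(E)+\delta\ell}$ for all $k$.

(ii) If $J$ is resonant at $E$, then $E$ is at distance less than $e^{-c_1\ell}$ from an eigenvalue of $\mathcal H_J$.

(iii) No two disjoint segments are resonant at $E$.
\end{lemma}

\begin{proof}
There are polynomially many segments and pairs of segments, so it suffices to treat one of each. Claim (i) follows from (\ref{up}), and from a deterministic bound when $|J|/\ell$ is small. Below we use it with smaller $\delta$ and on a compact neighborhood $K'$ of $K$.

(ii) Let $B$ be the set of $E\in K'$ with $|D_J(E)|<e^{|J|\phi(E)-\delta\ell/10}$. By (\ref{ld}), its mean area is at most $Ce^{-c_0\ell}$. Its area is therefore at most $e^{-c_0\ell/2}$ outside an event of exponentially small probability.

Suppose that $J$ is resonant at $E_0\in K$, and that $D_J$ has no zero in the disc of radius $r=e^{-c_0\ell/8}$ about $E_0$. On this disc $|J|\phi$ varies by less than $\delta\ell/20$. By (i) with $\delta/20$, the harmonic function
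\[
|J|\phi(E_0)+\delta\ell/10-\ln|D_J(E)|
\]
is nonnegative there. At $E_0$ it exceeds $11\delta\ell/10$. By Harnack's inequality it exceeds $11\delta\ell/30$ on the disc of radius $r/2$. That disc then lies in $B$, contradicting the area bound. So $c_1=c_0/8$ works.

(iii) Let $J,J'$ be disjoint and $\delta'=\min(\delta,c_1)/4$. The eigenvalues $E_1\in K'$ of $\mathcal H_J$ are independent of $\mathcal H_{J'}$. By (\ref{ld}), outside an event of exponentially small probability they all satisfy
\[
|D_{J'}(E_1)|\ge e^{|J'|\phi(E_1)-\delta'\ell}.
\]
Apply (i) with $\delta'$ and Cauchy's estimate on a disc of small fixed radius. This gives $|\partial_ED_{J'}|\le Ce^{|J'|\phi(E_1)+2\delta'\ell}$ near $E_1$. Since $3\delta'<c_1$, we obtain $|D_{J'}(E)|\ge|D_{J'}(E_1)|/2$ for $|E-E_1|<e^{-c_1\ell}$. So $J'$ is not resonant at any such $E$, and (ii) gives the claim.
\end{proof}

\section{The derivation of Eq.~(\ref{fact}) and Theorem~\ref{T2}}\label{AC}

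Choose a compact neighborhood $K'\subset\Omega_\beta$ of $K$, and $\eta>0$ with $\lambda_{q+1}+\eta\le\ln\beta\le\lambda_q-\eta$ on $K'$. We work on the event of Lemma~\ref{L} for $K'$ and $\delta=\eta/16$.

Cut the ring into $m\ge3$ blocks $J_1,\dots,J_m$ of lengths between $\ell$ and $2\ell$, with $|J_1|=|J_m|=\ell$. Let $D_j$ be the determinant of $J_j$, and $D_{j,j+1}$ that of $J_j$ followed by $J_{j+1}$, with cyclic indices. These polynomials have $3N$ zeros in total. Let $\mathcal D$ be the union of the open discs of radius $e^{-c_1\ell}$ about them.

Fix $E\in K'\setminus\mathcal D$, and define
\[
\hat g_j=e^{-|J_j|\phi(E)}g_{J_j},\qquad d_j=w^\dagger\hat g_jw,\qquad d_{j,j+1}=w^\dagger\hat g_{j+1}\hat g_jw .
\]
Lemma~\ref{L} and Eq.~(\ref{s12}) give
\[
\|\hat g_j\|\le e^{\delta\ell},\qquad\sigma_1(\hat g_j)\sigma_2(\hat g_j)\le e^{-(\eta-2\delta)\ell},\qquad|d_j|,|d_{j,j+1}|\ge e^{-\delta\ell}.
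\]
Write $\hat g_j=P_j+R_j$ with $P_j=\hat g_jw\,w^\dagger\hat g_j/d_j$. The matrix elements of $d_jR_j$ are $2\times2$ minors of $\hat g_j$, so $\|R_j\|\le e^{-(\eta-3\delta)\ell}$. Also, $R_jw=0$ and $w^\dagger R_j=0$.

Now expand $\tr(\hat g_m\cdots\hat g_1)$. The term containing only $P$'s equals $\prod_jd_{j,j+1}/d_j$. Each replacement of a $P_j$ by $R_j$ removes the factor $1/d_j$ and at most two factors $d_{i,i+1}$. It introduces $R_j$ and at most two vectors $\hat g_iw$ or $\hat g_i^\dagger w$. A term with $s$ replacements thus has relative size at most
\[
Ce^{-(\eta-8\delta)\ell s}=Ce^{-\eta\ell s/2}.
\]
The sum of these terms is at most $C[(1+e^{-\eta\ell/2})^m-1]=O(Ne^{-\eta\ell/2})$. The same expansion applies to $w^\dagger\hat g_m\cdots\hat g_1w$, where the terms containing $R_1$ or $R_m$ vanish. We obtain
\begin{align}
\tr g_{[1,N]}&=\frac{\prod_{j=1}^mD_{j,j+1}}{\prod_{j=1}^mD_j}\big[1+O(Ne^{-\eta\ell/2})\big],\label{av1}\\
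\det(E-\HO)&=\frac{\prod_{j=1}^{m-1}D_{j,j+1}}{\prod_{j=2}^{m-1}D_j}\big[1+O(Ne^{-\eta\ell/2})\big].\label{av2}
\end{align}

The left side of Eq.~(\ref{av1}) is the term $k=q$ of Eq.~(\ref{dring}), and its modulus is at least $e^{N(\phi-2\delta)}/2$. For $k\neq q$ we have $\Sigma_k+(q-k)\ln\beta\le\Sigma_q-\eta$. By Lemma~\ref{L}(i), these terms are at most $Ce^{N(\phi-\eta+\delta)}$. So Eq.~(\ref{av1}) also holds with $\det[E-\HP(\beta)]$ on the left. Dividing by Eq.~(\ref{av2}) gives Eq.~(\ref{fact}).

In particular, all eigenvalues of both matrices in $K$ lie in $\mathcal D$. A connected component $Q$ of $\mathcal D$ has diameter at most $6Ne^{-c_1\ell}\le e^{-c\ell}$. If $Q$ meets $K$, its boundary lies in $K'\setminus\mathcal D$. Rouch\'e's theorem and Eq.~(\ref{fact}) then relate the numbers of zeros in $Q$:
\[
n_{\rm PBC}(Q)+n_{\rm L}(Q)+n_{\rm R}(Q)=n_{\rm OBC}(Q)+n_{\rm RL}(Q).
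\]
Pair as many eigenvalues as possible within each such $Q$. The unpaired OBC eigenvalues number at most $\deg D_{\rm L}D_{\rm R}=2\ell$. The unpaired PBC eigenvalues number at most $\deg D_{\rm RL}=2\ell$. This proves (a).

For (b), take $\ell=\lfloor N/3\rfloor$. Both ring determinants satisfy Eq.~(\ref{av1}), so they have equally many zeros in each $Q$. \qed

\section{The derivation of Theorem~\ref{T3}}\label{AD}

Use Lemma~\ref{L} with $K$ a disc containing the spectrum, and $\ell$ a large multiple of $\ln N$. We may assume $4\delta<\min_K(\lambda_q-\lambda_{q+1})/2$. Extend $\psi$ by zero outside the chain.

For $1\le x\le N+1$, let $J(x)=[x-\ell,x+\ell-1]\cap[1,N]$. Let $M'$ and $M''$ be the transfer matrices of its parts before $x$ and from $x$ on. Put $\Psi_{\rm in}=M'^{-1}\Psi_x$ and $\Psi_{\rm out}=M''\Psi_x$.

Consider the $q$-vector $w'=(\wedge^qM')w$ and the $q$-form $f=w^\dagger\wedge^qM''$. They satisfy $f(w')=\tau^{-|J(x)|}D_{J(x)}$. Let $\iota$ denote contraction. For any covector $\zeta$, the Leibniz rule gives
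\[
\zeta(\Psi_x)f(w')=(\zeta\wedge f)(\Psi_x\wedge w')+(\zeta\wedge\iota_{\Psi_x}f)(w').
\]
Moreover,
\[
\Psi_x\wedge w'=(\wedge^{q+1}M')(\Psi_{\rm in}\wedge w),\qquad
\iota_{\Psi_x}f=(\iota_{\Psi_{\rm out}}w^\dagger)\circ\wedge^{q-1}M''.
\]
By the OBC, the first expression vanishes if $J(x)$ starts at $1$, and the second vanishes if $J(x)$ ends at $N$. If $J(x)$ is not resonant at $E$, Lemma~\ref{L}(i) therefore gives
\[
\|\Psi_x\|\le Ce^{3\delta\ell}\big(e^{\ell\lambda_{q+1}}\|\Psi_{x-\ell}\|+e^{-\ell\lambda_q}\|\Psi_{x+\ell}\|\big),
\]
where a term is absent if $J(x)$ reaches the corresponding end.

Set $\mu=(\lambda_q+\lambda_{q+1})/2$, $\Delta=(\lambda_q-\lambda_{q+1})/2$ and $Y_x=e^{-\mu x}\|\Psi_x\|$. The last inequality implies
\[
Y_x\le e^{-(\Delta-4\delta)\ell}\max(Y_{x-\ell},Y_{x+\ell}).
\]
This cannot hold at a point $x_0$ where $Y$ is maximal, so $J(x_0)$ is resonant. By Lemma~\ref{L}(iii), it then holds whenever $|x-x_0|\ge2\ell$. Iteration yields
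\[
Y_x\le Y_{x_0}\,e^{-(\Delta-4\delta)(|x-x_0|-2\ell)}.
\]
Move $x_0$ to the site of the largest entry of $\Psi_{x_0}$, which costs a constant factor. Renaming $4\delta$ as $\delta$ gives Eq.~(\ref{vec}). \qed

\section{The derivation of Theorems~\ref{T4} and \ref{T5}}\label{AE}

The reflection $x\to-x$ exchanges $p$ with $q$, $t_k$ with $t_{-k}$, and $\lambda_j$ with $-\lambda_{n+1-j}$. Statements about $\beta_-$ thus follow from those about $\beta_+$.

\emph{Theorem~\ref{T4}.} For large $|E|$, the substitution $\psi_x=|E|^{x/q}\chi_x$ gives a recurrence with bounded coefficients. So $\lambda_1\le q^{-1}\ln|E|+C$. Since $\phi=\ln|E|+o(1)$, we get
\[
\lambda_q\ge\Sigma_q-(q-1)\lambda_1\ge q^{-1}\ln|E|-C\to\infty.
\]
Outside the support of $\nu$, $\Sigma_q$ is harmonic, so $\lambda_q=\Sigma_q-\Sigma_{q-1}$ is superharmonic. Its minimum is therefore attained on the support. The claim for $\beta_-<\beta<\beta_+$ is immediate.

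Let $\beta>\beta_+$. Follow a path from a minimum of $\lambda_q$ to infinity, and take the first point where $\lambda_q=\ln\beta$. By Theorem~\ref{T1}, slightly before it there is an $E$ with $\lambda_q(E)<\ln\beta<\lambda_{q-1}(E)$, where $\lambda_0=\infty$. At this $E$ the limit (\ref{pbc}) is strictly larger than $\phi(E)$.

Suppose the eigenvalue distributions of $\HP(\beta)$ converged to $\nu$ along a subsequence. The function $z\mapsto\ln|E-z|$ is upper semicontinuous, so the same limit would be at most $\int\ln|E-z|\,d\nu=\phi(E)$. This is a contradiction. \qed

\emph{Theorem~\ref{T5}(a).} Suppose $r$ is not the modulus of a root of $h(z)=E$. Then $T(0,E)/r$ is hyperbolic, and its invariant cones persist for small $W$. The number of exponents above $\ln r$ then equals the number of roots with $|z|>r$. Hence $\lambda_j(E)\to\ln|z_j(E)|$ as $W\to0$.

The hypothesis provides $E,E'$ with $|z_q(E)|<|z_{q+1}(E')|$. For small $W$ we get $\ln\beta_+\le\lambda_q(E)<\lambda_{q+1}(E')\le\ln\beta_-$. \qed

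\emph{The next-nearest-neighbor model.} Suppose $|z_3(E)|\le r\le|z_2(E)|$ for all $E$. Then the curve $h(re^{i\vartheta})$ has winding number zero about every point not on it. By Green's theorem, $\oint h^m\,d\bar h=0$ for all $m\ge1$. With $a_k=t_kr^k$, the cases $m=1,2$ read
\[
2(a_2^2-a_{-2}^2)+a_1^2-a_{-1}^2=0,\qquad(a_1+a_{-1})(a_2a_1-a_{-2}a_{-1})=0.
\]
If $a_1=-a_{-1}$, the first equation gives $r=1$. Then $t+\gamma=-(t-\gamma)$, which contradicts $t>0$.

Otherwise $a_{\pm1}=sa_{\mp2}$ for some $s$, with $s^2=1-\gamma^2/t^2\ne2$. The first equation becomes $(2-s^2)(a_2^2-a_{-2}^2)=0$. So $r=1$ and $a_1=a_{-1}$, that is, $\gamma=0$.

\emph{Theorem~\ref{T5}(b).} For $0<s<1$, let $m_s=\sup_z\av|\xi-z|^{-s}<\infty$. We first show that
\begin{equation}
\Theta(\beta)\equiv m_sW^{-s}\sum_k|t_k|^s\beta^{ks}<1\quad\Longrightarrow\quad\beta_-<\beta<\beta_+ .
\label{crit}
\end{equation}
Fix $E$. For a finite set of sites $\Lambda$, let $G_\Lambda$ be the resolvent at $E$ of the open chain on $\Lambda$ with hoppings $t_k\beta^k$. It exists almost surely. We have $G_\Lambda(x,x)=1/(z-\varepsilon_x)$ with $z$ independent of $\varepsilon_x$. For $y\ne x$,
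\[
G_\Lambda(x,y)=G_\Lambda(x,x)\sum_kt_k\beta^k\,G_{\Lambda\setminus\{x\}}(x+k,y).
\]
Averaging first over $\varepsilon_x$ and inducting on $|\Lambda|$ gives $\av|G_\Lambda(x,y)|^s\le m_sW^{-s}$.

The ratio $\det[E-\HP(\beta)]/\det(E-\HO)$ is a fixed polynomial in finitely many boundary entries of $G_{[1,N]}$. It is therefore bounded in probability. By Eqs.~(\ref{obc}) and (\ref{pbc}), $\beta\in\mathcal I(E)$ unless $\ln\beta$ is one of the exponents. The condition $\Theta<1$ is open in $\beta$ and does not involve $E$, so (\ref{crit}) follows.

Now take $\beta^q=bW/|t_q|$ with $b$ fixed. Then $\Theta\to m_sb^s$ as $W\to\infty$, so
\[
\liminf_{W\to\infty}\beta_+^q|t_q|/W\ge m_s^{-1/s}.
\]
Uniformly for bounded $z$, we have $\av|\xi-z|^{-s}=1-s\,\av\ln|\xi-z|+O(s^2)$, and large $z$ do not affect the supremum. Hence $m_s^{-1/s}\to\rho$ as $s\to0$.

Conversely, let $z_*$ attain the minimum defining $\rho$, and take $E=Wz_*$. Hadamard's inequality and Eq.~(\ref{obc}) give
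\[
\phi(E)\le\tfrac12\av\ln\Big(W^2|\xi-z_*|^2+\sum_k|t_k|^2\Big)=\ln(\rho W)+o(1).
\]
Finally, $q\ln\beta_+\le q\lambda_q(E)\le\phi(E)-\ln|t_q|$. This proves Eq.~(\ref{strong}). \qed

\end{document}
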